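\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\ba{{\mathbf a}}
\def\m{{\mathfrak m}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cL{{\mathcal L}}
\def\GI{G^{\mathrm I}}
\def\GII{G^{\mathrm{II}}}
\def\Gex{G^{\mathrm{ex}}}
\def\Emb{\operatorname{Emb}}
\def\ord{\operatorname{ord}}
\def\rk{\operatorname{rk}}
\def\im{\operatorname{im}}

\begin{document}
\title{Crude Limit Linear Series on Curves of Compact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general curve with two components, Liu showed that a nonempty Eisenbud--Harris stratum carries an open subset of Osserman's space of limit linear series exactly when its vanishing sequences are connected. We compute the dimension of the preimage of every stratum, in Osserman's type I space of any general curve of compact type. We also list all cases in which refined series are dense. For the type II space, which uses all multidegrees, we prove that Liu's criterion holds with three components and fails on every curve with four or more. For exact series it holds on chains of any length, and can fail for every other dual graph.
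\end{abstract}

\maketitle

\section{Introduction}
Let $r\ge0$ and $d\ge1$, and let $X$ be a reducible curve of compact type and genus $g$ over an algebraically closed field $\Bbbk$ of characteristic zero. Write $\Gamma$ for its dual tree, $Y_v$ for its components, and $\rho=(r+1)(d-r)-rg$. We call $X$ {\it general} if its components, marked at the nodes, are general for the given $r$ and $d$.

Consider linear series $(L^v,V^v)$ of dimension $r$ and degree $d$ on the $Y_v$. At the node given by an edge $e=uv$, denote the vanishing sequences of $V^u$ and $V^v$ by
$$a_0<\dots<a_r \qquad\mbox{and}\qquad d-b_r<\dots<d-b_0 .$$
The $V^v$ form an {\it Eisenbud--Harris (EH) series} \cite{EH1} if $b_i\le a_i$ for all $i$ at all nodes. The series is {\it refined} if $a=b$ at all nodes, and {\it crude} otherwise. Fixing the collection $\ba$ of the pairs $(a,b)$ defines a stratum $G(X;\ba)$ of the space of EH series.

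For two components, Osserman \cite{O1} constructed a space that also records sections in the intermediate multidegrees. He asked when refined series are dense in it \cite[Question 7.2]{O1}, and he bounded the fibers of its map to the EH space \cite{O2}. Liu \cite{Liu} determined the strata over which this bound is attained. Osserman \cite{O4} later extended his construction to all curves of compact type in two ways. The {\it type I} space $\GI$ uses the multidegrees supported on two adjacent components. The {\it type II} space $\GII$ uses all multidegrees. It contains the open subset $\Gex$ of {\it exact} series, which includes the series arising from regular smoothings and is studied in \cite{EO,Mu}. For two components, $\GI=\GII$ is the space of \cite{O1}. We denote all the forgetful maps to the EH space by $\pi$.

Our results are stated in terms of the following invariant. We regard $a$ and $b$ as sets, and $[p,q]$ denotes the set of integers $l$ with $p\le l\le q$.

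\begin{defn}
For $j\in\frac12\Z$ with $b_i\le j\le a_i$, let
$$\gamma_i(j)=\#\big(([j,a_i]\setminus a)\cup([b_i,j]\setminus b)\big).$$
The {\it defect} of $(a,b)$ is $\delta(a,b)=\sum_{i=0}^r\min_{j\in[b_i,a_i]}\gamma_i(j)$. We let $\delta(\ba)$ be the sum of the defects at all the nodes.

For $G=\GI$, $\GII$ or $\Gex$, we say that {\it Liu's criterion holds for $G$} if, for all $\ba$, the set $\pi^{-1}(G(X;\ba))$ contains a nonempty open subset of $G$ exactly when $G(X;\ba)\neq\emptyset$ and $\delta(\ba)=0$.
\end{defn}

The pairs of defect zero are those that Liu calls {\it connected}. Her main result \cite[Theorem 1.2]{Liu} says that the criterion holds on general curves with two components. Our first theorem treats every stratum on every dual tree.

\begin{thm}\label{main1}
Let $X$ be general. Then $\GI$ has pure dimension $\rho$, and
$$\dim\pi^{-1}(G(X;\ba))=\rho-\delta(\ba)$$
in $\GI$, for every nonempty stratum. In particular, Liu's criterion holds for $\GI$.
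\end{thm}

The fibers of $\GI$ are products over the nodes, but those of $\GII$ are not. For $\GII$ the answer depends on $\Gamma$.

\begin{thm}\label{main2}
\begin{enumerate}
\item[(i)] If $X$ is general, $G(X;\ba)\ne\emptyset$ and $\delta(\ba)=0$, then $\pi^{-1}(G(X;\ba))$ contains a nonempty open subset of $\Gex$, hence of $\GII$.
\item[(ii)] If $X$ is a general chain of any length, Liu's criterion holds for $\Gex$.
\item[(iii)] If $X$ is general with at most three components, it holds for $\GII$.
\item[(iv)] If $X$ has a rational component with at least three nodes, it fails for $\Gex$ when $r=2$ and $d\gg0$.
\item[(v)] If $X$ has at least four components, it fails for $\GII$ when $r=6$ and $d\gg0$.
\end{enumerate}
\end{thm}

Thus we know exactly the curves on which the criterion is valid for $\GII$ for all $r$ and $d$. For $\Gex$, paths are the only dual graphs on which it is valid for all genera. We do not give a replacement for the criterion where it fails. We also do not decide it for $\Gex$ on a non-chain whose branching components all have positive genus.

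Finally, we answer Osserman's question in terms of the numerical data alone.

\begin{thm}\label{main3}
Let $X$ be general and $\rho\ge0$. Refined series are dense in $\GI$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r=0$ or $\rho\le1$;
\item[(b)] $\rho=2$, either $r=1$ or $g=2$, and every node divides $X$ into two curves of odd genus.
\end{enumerate}
The same is true of $\Gex$ if $X$ is a chain, and of $\GII$ if $X$ has at most three components.
\end{thm}

Theorem \ref{main1} comes from optimizing over Osserman's stratification of the fibers, and it builds on Liu's term-by-term comparison. For Theorem \ref{main2} we separate a series into abstract linear algebra data and a realization of these data by sections. On a chain, Pflueger's coupled Petri theorem \cite{Pf} controls the realizations. What remains is to deform a graded module over $\Bbbk[x_1,\dots,x_n]/(x_1\cdots x_n)$. We do this for $n=3$ with matrix factorizations, and find an obstruction for $n\ge4$.

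\section{Preliminaries}
In this section we recall Osserman's spaces in a concrete form, and list the results on general curves that we use. All our statements about these spaces are topological. Put $k=r+1$, let $n$ be the number of components of $X$, and orient the edges of $\Gamma$ in any way.

At each node $e=uv$, fix local coordinates on the two branches and identify the fibers of $L^u$ and $L^v$. Since $\Gamma$ is a tree, this can be done over $\prod\operatorname{Pic}^d(Y_v)$ by normalizing the Poincar\'e bundles. For $j\in\frac12\Z$, consider this condition on rational sections $\sigma$ of $L^u$ and $\tau$ of $L^v$:
\begin{itemize}
\item[$(*_j)$] at the node, $\ord\sigma\ge j$ and $\ord\tau\ge d-j$; if $j\in\Z$, the coefficients in these orders agree.
\end{itemize}
A {\it multidegree} is an integer combination $w=\sum w_v v$ of total degree $d$. It is {\it effective} if all $w_v\ge0$. Let $w(e)$ be the degree of $w$ on the side of $e$ containing $v$. Let $M_w$ be the space of tuples $(s_v)$ of rational sections, regular away from the nodes, that satisfy $(*_{w(e)})$ for all $e$. This is the space of sections of the twist of multidegree $w$.

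Let $x_v$ be the operator replacing the $v$th entry of a tuple by zero. Let $\deg x_v$ move one unit of degree from $v$ to each neighbor. Then $M=\bigoplus M_w$ is a torsion-free graded module over
$$R=S/(t),\qquad\mbox{where } S=\Bbbk[x_v: v\in\Gamma]\mbox{ and } t=\textstyle\prod_v x_v.$$
Since $\Gamma$ is a tree, exactly one monomial $x_{w,w'}$ of degree $w'-w$ is nonzero in $R$. If $w$ is effective, then $x_{w,dv}$ does not involve $x_v$. If moreover $w(e)=j$, then $x_{w,(d-j)u+jv}$ involves neither $x_u$ nor $x_v$.

\begin{defn}
Let $E^v$, $v\in\Gamma$, be $k$-dimensional vector spaces.

A {\it link} at $e=uv$ consists of $k$-dimensional subspaces $E_0,\dots,E_d\subset E^u\oplus E^v$ such that $x_uE_j\subset E_{j+1}$, $x_vE_{j+1}\subset E_j$, and the projections $E_0\to E^u$ and $E_d\to E^v$ are bijective.

A {\it linked system} consists of $k$-dimensional subspaces $E_w\subset\bigoplus_vE^v$, for $w$ effective, such that $x_{w,w'}E_w\subset E_{w'}$ and the projections $E_{dv}\to E^v$ are bijective. It is {\it exact} if the ranks of $x_{w,w'}$ on $E_w$ and of $x_{w',w}$ on $E_{w'}$ add up to $k$ whenever $x_{w,w'}x_{w',w}=t$ in $S$.
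\end{defn}

A point of $\GI$ is a collection of linear series $V^v$ together with a link $(V_j)$ at each edge, such that the elements of $V_j$ satisfy $(*_j)$. A point of $\GII$ is a linked system on linear series $V^v$ such that $V_w\subset M_w$.

A linked system has a link at each edge: let $E_j$ be the projection of $E_{(d-j)u+jv}$ to $E^u\oplus E^v$. This projection is injective, as one sees by mapping to $E_{du}$ and $E_{dv}$. We obtain a map $\GII\to\GI$.

A {\it realization} of a collection $E$ of links is a choice of line bundles $L^v$ and injections $E^v\to H^0(L^v)$ under which each $E_j$ satisfies $(*_j)$. Let $\Emb(E)$ be the space of realizations. In a linked system, $E_w$ projects into $E_{w(e)}$ for each edge $e$. Hence a realization of its links sends every $E_w$ into $M_w$, and we get a morphism
\begin{equation}\label{real}
\Emb(E)\longrightarrow\GII .
\end{equation}
The same holds for families of linked systems.

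\begin{lem}\label{module}
\begin{enumerate}
\item[(i)] The submodule $V\subset M$ generated by a point of $\GII$ has dimension $k$ in every multidegree.
\item[(ii)] Let $E$ be a torsion-free graded $R$-module, generated in effective multidegrees, with all pieces of dimension $k$. Then $E$ defines a linked system. Monomials not involving $x_u,x_v$ act bijectively on the $E_{(d-j)u+jv}$, so the link at $uv$ is obtained by setting the other variables equal to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $w_v<0$. Then $x_v$ divides $x_{w',w}$ for every effective $w'$, so $V_w=x_vV_{w-\deg x_v}$. The kernel of $x_v$ on $M_{w-\deg x_v}$ consists of sections of a bundle of degree $w_v$ on $Y_v$, so it is zero. Now fix an effective $w'$ and induct on the number of factors of $x_{w',w}$.

(ii) Let $w=(d-j)u+jv$, and let $\mu$ be a monomial as in the statement. Then $\mu x_{w',w}\ne0$ for all effective $w'$. So $\mu:E_w\to E_{w+\deg\mu}$ is surjective, hence bijective. Put $E^v=E_{dv}$. For $w$ effective, the map $(x_{w,dv})_v:E_w\to\bigoplus E^v$ is injective because $E$ is torsion-free. These embeddings are compatible with the $x_{w,w'}$.
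\end{proof}

The next lemma restates the linear algebra of \cite{O1,O2}. Half-integers record the failure of exactness.

\begin{lem}\label{normal}
For every link there are bases $\sigma_i$ of $E^u$ and $\tau_i$ of $E^v$, and numbers $j_0,\dots,j_r\in\frac12\Z$ between $0$ and $d$, such that each $E_j$ has the basis
$$(\sigma_i,0)\ \ (j_i>j),\qquad(\sigma_i,\tau_i)\ \ (j_i=j),\qquad(0,\tau_i)\ \ (j_i<j).$$
\end{lem}

\begin{proof}
Let $P_j$ be the projection of $E_j$ to $E^u$, and let $K_j=E_j\cap E^u$. Define $P'_j,K'_j\subset E^v$ likewise. Then
$$E^u=P_0\supset K_0\supset P_1\supset\dots\supset K_d=0,\qquad 0=K'_0\subset P'_0\subset K'_1\subset\dots\subset P'_d=E^v.$$
The space $E_j$ identifies $P_j/K_j$ with $P'_j/K'_j$. Lift corresponding bases and label them $j$. The spaces $K_j/P_{j+1}$ and $K'_{j+1}/P'_j$ have equal dimension, because $\dim E_j=\dim E_{j+1}$. Lift any bases and label them $j+\frac12$.
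\end{proof}

We call the multiset $J=\{j_i\}$ the {\it type} of the link. It is determined by
\begin{equation}\label{ranks}
\rk(x_u|E_j)=\#\{i:j_i\le j\},\qquad \rk(x_v|E_{j+1})=\#\{i:j_i\ge j+1\}.
\end{equation}
So the multiplicity of $j+\frac12$ is upper semicontinuous in families. Where it is zero, both ranks are locally constant. In particular, having a given {\it integral} type (all $j_i\in\Z$) is an open condition. Exact series have integral type at every node.

A pair of maps $E^u\to H^0(L^u)$, $E^v\to H^0(L^v)$ makes every $E_j$ satisfy $(*_j)$ if and only if it makes every $(\sigma_i,\tau_i)$ satisfy $(*_{j_i})$. For a realization, with $J$ in nondecreasing order, it follows that
\begin{equation}\label{between}
b_i\le j_i\le a_i .
\end{equation}

We will use three facts about general curves.
\begin{itemize}
\item[(G1)] Each nonempty $G(X;\ba)$ has pure dimension $\rho-\sum_e\sum_i(a_i-b_i)$ \cite[Theorem 4.5]{EH1}.
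\item[(G2)] A general pointed curve of compact type and genus $g'$ has an EH series with vanishing sequence $a$ at the marked point if and only if $\sum_i(a_i-i+g'-d+r)_+\le g'$. This is \cite[Proposition 1.2]{EH2}, combined with the dimension, specialization and smoothing theorems of \cite{EH1}.
\item[(G3)] On a general twice-marked smooth curve $(Y,P,Q)$, for every line bundle $L$, multiplication into $H^0(\omega_Y)$ is injective on
$$\sum_{0\le\alpha,\beta\le d}H^0(L(-\alpha P-\beta Q))\otimes H^0(\omega_Y\otimes L^{-1}(\alpha P+\beta Q)).$$
The sum is formed in the tensor product of the spaces of rational sections \cite[Theorem 1.4]{Pf}.
\end{itemize}

\section{Dimensions of the strata}
The fiber of $\GI$ over an EH series is a product over the nodes, so we first study a single node. The loci in the next lemma are Osserman's strata \cite{O2}, and the formula is a form of the comparison in \cite[Sections 3 and 4]{Liu}. Let $m_i=0$ if $j_i\in\Z$, and otherwise let $m_i$ be the multiplicity of $j_i$ in $J$.

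\begin{lem}\label{stratum}
Fix $V^u,V^v$ with pair $(a,b)$. Let $J$ be numbered in any way such that \eqref{between} holds. The locus $F_J$ of links of type $J$ satisfying the conditions $(*_j)$ is either empty or irreducible of dimension
$$\sum_{i}\big(a_i-b_i-\gamma_i(j_i)-m_i\big).$$
It is nonempty if, for each $i$, either $b_i<j_i<a_i$ or $j_i\in a\cap b$.
\end{lem}

\begin{proof}
Let $\overline V_j\subset V^u\oplus V^v$ be the space of pairs satisfying $(*_j)$. Its dimension is $\#\{l:a_l>j\}+\#\{l:b_l<j\}$, plus one if $j\in a\cap b$. For $b_i\le j\le a_i$, the terms $a_l$ with $l>i$ and $b_l$ with $l<i$ contribute $r$. The remaining terms correspond to the elements of $[b_i,a_i]$ not counted by $\gamma_i(j)$. Hence
$$\dim\overline V_j=k+a_i-b_i-\gamma_i(j).$$

The locus $F_J$ is the image of the open subset of $\prod_i\overline V_{j_i}$ on which the $\sigma_i$ and the $\tau_i$ are bases. The fibers are copies of the automorphism group of the link. By Lemma \ref{normal}, an endomorphism may send $(\sigma_i,\tau_i)$ anywhere in a space of dimension $k+m_i$. So this group has dimension $k^2+\sum m_i$, and the formula follows.

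Under the last hypothesis, $\overline V_{j_i}$ contains a pair with $\ord\sigma=a_i$ and a pair with $\ord\tau=d-b_i$. So each of the two open conditions is nonempty.
\end{proof}

\begin{prop}\label{fiber}
The union of the $F_J$ is nonempty of dimension $\sum_i(a_i-b_i)-\delta(a,b)$.
\end{prop}

\begin{proof}
For $j\notin\Z$ we have $\gamma_i(j\pm\frac12)\le\gamma_i(j)+1$. So $\gamma_i(j_i)+m_i$ is at least the minimum of $\gamma_i$ over the integers. This gives the upper bound.

Conversely, for each $i$ choose an integer $j_i$ attaining that minimum. Suppose $j_i=b_i\notin a$. Then $a_i>b_i$, and
$$\gamma_i(b_i+\tfrac12)=\gamma_i(b_i)-1,\qquad\gamma_i(b_i+1)\le\gamma_i(b_i).$$
Replace $j_i$ by $b_i+1$ if $a_i>b_i+1$, and by $b_i+\frac12$ if $a_i=b_i+1$. Proceed symmetrically if $j_i=a_i\notin b$. The half-integers introduced are distinct, so they have $m_i=1$. By Lemma \ref{stratum}, the resulting $F_J$ is nonempty and has the stated dimension.
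\end{proof}

Given $J$, let $p_i$ be the least integer $\ge j_i$ different from $p_0,\dots,p_{i-1}$, and put $J^\uparrow=\{p_0,\dots,p_r\}$. This is the familiar parking procedure. The set $J^\uparrow$ does not depend on the numbering, since exchanging two consecutive entries does not change it. Define $J^\downarrow$ in the same way, moving downward. If $J$ is integral and nondecreasing, then $p_i=\max(j_i,p_{i-1}+1)$. So for such $J$ satisfying \eqref{between},
\begin{equation}\label{park}
\gamma_i(j_i)=0\mbox{ for all }i\quad\Longleftrightarrow\quad(a,b)=(J^\uparrow,J^\downarrow).
\end{equation}

We also need lower bounds. The following argument is in the spirit of \cite{O3}.

\begin{lem}\label{lower}
Let $\cE$ be a family of collections of links over $T$, where $T$ is an irreducible variety or $\operatorname{Spec}\Bbbk[[s]]$. Then the total space $\Emb(\cE)$ has dimension at least $\dim T+\rho+k^2$ at each $\Bbbk$-point. Moreover, every component of $\GI$ has dimension at least $\rho$.
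\end{lem}

\begin{proof}
Choose effective divisors $D_v$ away from the nodes, so large that the $d$-jets of sections of $L^v(D_v)$ at the nodes can be prescribed freely. The tuples of maps $E^v\to H^0(L^v(D_v))$ form a vector bundle over $T\times\prod\operatorname{Pic}^d(Y_v)$. Each condition $(*_{j_i})$ consists of $d+1$ linear equations, whether or not $j_i$ is an integer, and all these equations are independent. So the conditions at the nodes have constant rank $(n-1)k(d+1)$ and define a subbundle. Regularity along the $D_v$ is given by $k\sum\deg D_v$ further equations, and injectivity is open. This leaves dimension at least
$$\dim T+g+k(n(d+1)-g)-(n-1)k(d+1)=\dim T+\rho+k^2.$$

Now consider the variety of all links between two copies of $\Bbbk^k$. Its $\mathrm{GL}_k\times\mathrm{GL}_k$-orbits correspond to the types, and those of integral type have dimension $k^2$. Their union is dense: for each $j_i\notin\Z$, replace $j_i$ by $j_i-\frac12$ and $\tau_i$ by $s\tau_i$, and let $s\to0$. So the variety of all collections of links on the spaces $E^v=\Bbbk^k$ has pure dimension $(n-1)k^2$. Its total space of realizations is a $\mathrm{GL}_k^n$-torsor over $\GI$. Thus the first assertion implies the second.
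\end{proof}

The next lemma passes from type I to type II. For refined series on three components it is due to Mu\~noz \cite{Mu}.

\begin{lem}\label{extend}
Every point of $\GI$ of integral type at all nodes is the image of a point of $\Gex$.
\end{lem}

\begin{proof}
Choose bases as in Lemma \ref{normal} at each edge. For any multidegree $w$, let $\Lambda_w\subset\bigoplus_vV^v[[t]]$ consist of the tuples whose entries $\sum f_i\sigma_i$ and $\sum f'_i\tau_i$ at the ends of each edge $e$ satisfy
$$t^{j_i}f_i=t^{w(e)}f_i'\quad\mbox{for all }i.$$
As $\Gamma$ is a tree, this is a saturated submodule of rank $k$. Let $x_v$ multiply the $v$th entry by $t$. This makes $\bigoplus\Lambda_w$ a graded $S$-module on which $t$ is injective.

Put $V_w=\Lambda_w/t\Lambda_w\subset\bigoplus V^v$. By the displayed equations, $V_w$ projects into the given space $V_{w(e)}$ at each edge. So the $V_w$ form a point of $\GII$ with the given links. If $\mu\mu'=t$ and $\mu s=ts'$, then $s=\mu's'$. This is exactness.
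\end{proof}

\section{Realizations on a chain}
In this section we show that on a general chain, the space $\Emb(E)$ has the expected dimension for every $E$. We also find its generic vanishing sequences.

Let $(Y,P,Q)$ be general of genus $g_Y$, and let $\alpha,\beta\in\Z_{\ge0}^k$. Let $H(\alpha,\beta)$ be the space of tuples $(L,s_0,\dots,s_r)$, where $\deg L=d$ and the $s_i\in H^0(L(-\alpha_iP-\beta_iQ))$ are independent in $H^0(L)$. Put
$$h=g_Y+\sum_i(d+1-g_Y-\alpha_i-\beta_i).$$

\begin{lem}\label{twopt}
\begin{enumerate}
\item[(i)] $\dim H(\alpha,\beta)\le h$.
\item[(ii)] The map $H(\alpha,\beta)\to\Bbbk^k$ recording the coefficient of order $\alpha_i$ of each $s_i$ at $P$ has fibers of dimension at most $h-k$.
\item[(iii)] The locus where the span of the $s_i$ does not have vanishing sequence $\alpha^\uparrow$ at $P$ has dimension less than $h$.
\end{enumerate}
\end{lem}

In (ii) we work locally on $\operatorname{Pic}^d(Y)$, and trivialize $L|_P$.

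\begin{proof}
(i) Put $L_i=L(-\alpha_iP-\beta_iQ)$. The tangent space is an extension of the kernel of $(s_i):H^1(\mathcal O_Y)\to\bigoplus H^1(L_i)$ by $\bigoplus H^0(L_i)$. The dual of this map is $(\eta_i)\mapsto\sum s_i\eta_i$. It is injective by (G3), since the $s_i$ are independent. So the tangent space has dimension $h$.

(ii) The torus $(\Bbbk^*)^k$ acts by scaling the $s_i$. A point of $\Bbbk^k$ with $c$ zero coordinates has an orbit of dimension $k-c$. The preimage of this orbit has dimension at most $h-c$, by (i) with $c$ of the $\alpha_i$ raised by one. The fibers over the orbit are all isomorphic.

(iii) Renumber so that $\beta_0\ge\dots\ge\beta_r$. We define sections $s_i'$ of distinct orders $p_i$ at $P$ inductively. Start with $s_i$, and as long as its order equals some $p_l$ with $l<i$, cancel the leading term with a multiple of $s'_l$. Then $(L,s')\in H(p,\beta)$, and $s_i-s_i'$ is a combination of the $s'_l$ with $l<i$ and $\alpha_i\le p_l<p_i$. By (i), the locus with given $p$ has dimension at most
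$$h-\sum_i\big(p_i-\alpha_i-\#\{l<i:\alpha_i\le p_l<p_i\}\big).$$
Each summand is nonnegative. All of them vanish only if $p$ is obtained from $\alpha$ by parking.
\end{proof}

\begin{prop}\label{chain}
Let $X$ be a general chain, and let $E$ be any collection of links. Then $\Emb(E)$ is empty or of pure dimension $\rho+k^2$. On a dense subset of it, $(a,b)=(J^\uparrow,J^\downarrow)$ at each node, where $J$ is the type of $E$ at that node.
\end{prop}

\begin{proof}
At each node of $Y_v$, the required orders of vanishing define a filtration of $E^v$. There are at most two such filtrations, so some basis is adapted to both. Hence the pairs $(L^v,E^v\hookrightarrow H^0(L^v))$ with the required vanishing form a space $H_v$ as in Lemma \ref{twopt}. (On an end component, add a general point $Q$ and take $\beta=0$.) Let $h_v$ be the corresponding number $h$.

Inside $\prod H_v$, the space $\Emb(E)$ is cut out by one equality of coefficients for each integer entry of each type. If there are $c$ such entries, the count in Lemma \ref{lower} gives $\sum h_v-c=\rho+k^2$.

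Fix $v$, and choose the maps one component at a time, moving away from $Y_v$. On each new component $Y_u$, we prescribe some of the $k$ leading coefficients at one node only. These coefficients are coordinates of a functional on the associated graded space of $E^u$, so Lemma \ref{twopt}(ii) applies in any adapted basis. Each prescribed coefficient therefore lowers the bound $h_u$ by one. It follows that the preimage in $\Emb(E)$ of a constructible set $Z\subset H_v$ has dimension at most $\rho+k^2-(h_v-\dim Z)$. Now apply Lemma \ref{twopt}(i), (iii) and Lemma \ref{lower}.
\end{proof}

\begin{cor}\label{nece}
Let $X$ be a general chain. Suppose that an open set $\Omega\subset\GII$ lies over $G(X;\ba)$ and contains a series $V$ of integral type at all nodes. Then $\delta(\ba)=0$.
\end{cor}

\begin{proof}
The preimage of $\Omega$ in $\Emb(V)$ under \eqref{real} is open and nonempty. Apply Proposition \ref{chain} and \eqref{park}.
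\end{proof}

\section{Curves with three components}
Our aim in this section is to remove the hypothesis of integral type when $n=3$.

\begin{prop}\label{three}
If $X$ is general with three components, the series of integral type at both nodes are dense in $\GII$.
\end{prop}

The proof is suggested by the description of matrix factorizations of $xyz$ by curves on a pair of pants \cite{AAEKO}: we join two loose ends. It uses only the following linear algebra.

A {\it net} is a finite family of finite-dimensional vector spaces, each with two flags, together with isomorphisms that match some graded pieces of these flags in pairs. We require matched pieces to belong to different spaces. The next lemma is part of the known decomposition into strings and bands; see \cite[Section 4.2]{HKK}. We include a short proof.

\begin{lem}\label{net}
Every net is a direct sum of two nets. The first has no nonzero unmatched piece. The second has bases adapted to both flags, such that the isomorphisms send basis vectors to basis vectors.
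\end{lem}

\begin{proof}
We induct on the total dimension. We may assume that some space $H$, with increasing flags $\Phi$ and $\Phi'$, has a nonzero unmatched piece $\Phi_c/\Phi_{c-1}$. Split $H=\Bbbk u\oplus\bar H$ compatibly with both flags, with $u$ in that piece. Let $G=\Bbbk u\oplus\bar G$ be the piece of $\Phi'$ in which $u$ lies. If $G$ is unmatched, then $\Bbbk u$ is a direct summand and we are done.

Otherwise $G$ is also a piece of another space $H'$. Refine the flag of $H'$ by
\begin{equation}\label{step}
\Phi_c\bar G\ \subset\ \Phi_c\bar G\oplus\Bbbk u\ \subset\ G .
\end{equation}
Replace $H$ by $\bar H$, and refine $\Phi'$ by $\Phi_c\bar G\subset\bar G$. Match these two pieces with the outer pieces of \eqref{step}, and leave the middle piece unmatched. Decompose this smaller net by induction. Rescale $u$ to agree with the basis vector in the middle piece, and add $u$ to the basis in $H$.

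We now have two decompositions of $G$, one from $H$ and one from $H'$. They agree on the graded pieces of \eqref{step}. So they differ by an automorphism $1+\nu$, where $\nu$ strictly lowers \eqref{step}. Extend $\nu$ by zero to $H$, using a common splitting of $\Phi$ and $\Phi'$. Then $1+\nu$ preserves both flags. It is the identity on every piece except $G$ and the unmatched piece $\Phi_c/\Phi_{c-1}$. Applying it to the decomposition of $H$ finishes the proof.
\end{proof}

Let $S=\Bbbk[x,y,z]$. The degrees of $x$ and $y$ form a basis of the grading group; we call these directions horizontal and vertical. Let $F=F^0\oplus F^1$ be a finitely generated graded projective $S$-module, with an odd endomorphism $\partial$ of degree zero such that $\partial^2=xyz$. Put $U=F/(x,y)F$.

The part of $F/yF$ on a horizontal line $\ell$ is a graded free $\Bbbk[x]$-module of finite rank. Setting $x=1$, we view it as a finite-dimensional filtered $\Z/2$-graded complex $C_\ell$, whose graded pieces are the $U_p$, $p\in\ell$. For a vertical line, we define $C_\ell$ from $F/xF$ in the same way.

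\begin{lem}\label{join}
Let $\cL$ be a finite set of horizontal and vertical lines. Suppose that $C_{\ell_0}$ has nonzero homology in both parities, for some $\ell_0\in\cL$. Then there are odd filtered endomorphisms $\xi$ of the $C_\ell$, $\ell\in\cL$, such that:
\begin{enumerate}
\item[(a)] two lines through $p$ give the same map on $U_p$;
\item[(b)] $\xi^2=0$ and $\partial\xi+\xi\partial=0$;
\item[(c)] $\xi$ is nonzero on the homology of $C_{\ell_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Split each complex $U_p$ as $H_p\oplus A_p$, with $A_p$ acyclic and $\partial H_p=0$. The spectral sequence of $C_\ell$ gives a flag
$$0=B_1\subset B_2\subset\dots\subset B_\infty\subset Z_\infty\subset\dots\subset Z_2\subset Z_1=H_p .$$
Its differential $d_m$ matches $Z_m/Z_{m+1}$ at $p$ with $B_{m+1}/B_m$ at the point $m$ steps lower. The unmatched pieces $Z_\infty/B_\infty$ give the homology.

For any splittings of these flags, $C_\ell$ is isomorphic to $(\bigoplus H_p,\sum d_m)\oplus\bigoplus A_p$ by a filtered isomorphism inducing the identity on each $U_p$. Indeed, lift a basis vector $u$ in the piece $Z_m/Z_{m+1}$ so that its boundary lies $m$ steps lower. Correct the lift by lower terms so that this boundary lifts the chosen representative of $d_mu$. Treat $A_p$ in the same way, and lift $Z_\infty/B_\infty$ to cycles.

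The even and odd parts of the $H_p$, for $p$ on a line of $\cL$, form a net. For a line through $p$ that is not in $\cL$, we use the trivial flag, unmatched. Take splittings compatible with Lemma \ref{net}. On each of its two lines, a basis vector then lies in a direct summand, which we call a {\it bar}. The bar is spanned by the vector alone if its piece is unmatched, and by the vector and its partner otherwise.

Choose basis vectors $u_0,u_0'$ of opposite parity that are unmatched on $\ell_0$. If they lie at different points, let $\xi$ send the higher one to the lower one in $C_{\ell_0}$, and be zero on everything else. This satisfies (a)--(c).

Suppose they lie at the same point. Let $u_1$ be the partner of $u_0$ on its other line, let $u_2$ be the partner of $u_1$ on its other line, and so on. Define $u_i'$ likewise. Continue only as long as $u_i$ and $u_i'$ lie in the same matched piece of the next flag of $H_p$. Then $u_i$ and $u_i'$ always lie at a common point and have opposite parities. The process stops, say at $u_m,u_m'$, because we are walking along finite paths starting from their ends.

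Exchanging the two sequences if necessary, assume that $u_m'$ is no higher than $u_m$ in the next flag. Set $\xi(u_i)=(-1)^iu_i'$ for $i\le m$, on both lines through $u_i$. On the last line, if it is in $\cL$, extend $\xi$ to the bar of $u_m$ as follows.
\begin{itemize}
\item If $\partial u_m\ne0$, put $\xi(\partial u_m)=-\partial\xi(u_m)$.
\item If $u_m$ is the boundary of its partner $c$, then $u_m'$ is the boundary of its partner $c'$. Put $\xi(c)=-(-1)^mc'$.
\item If $u_m$ is unmatched, then $u_m'$ is a cycle, and nothing is added.
\end{itemize}
In the first two cases $u_m'$ is strictly lower than $u_m$ in the flag, so the added term strictly lowers the filtration. Let $\xi$ vanish on all other summands. Then (a) and (c) hold, and $\xi$ anticommutes with $\partial$.

To prove $\xi^2=0$, it suffices to show that no bar contains both some $u_i$ and some $u'_{i'}$. This could happen only if $u_0$ and $u_0'$ were the two ends of one path $u_0,\dots,u_L$, so that $u_i'=u_{L-i}$. For $i\le m$ we have $L-i\neq i$ by parity. Also $L-i\ne i+1$, because partners lie at different points. Hence $L\ge2m+2$, as required.
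\end{proof}

\begin{lem}\label{deform}
Let $n=3$. Suppose the type of $V\in\GII$ at $e=uv$ contains $j+\frac12$, where $j\in\Z$. Then there is a family $\cE$ of linked systems over $\Bbbk[[s]]$ with special fiber $V$, in whose generic fiber $j+\frac12$ has smaller multiplicity.
\end{lem}

\begin{proof}
Write $y=x_u$ and $z=x_v$, and let $x$ be the third variable. View $V$ as a torsion-free graded $R$-module by Lemma \ref{module}.

We first form a Cohen--Macaulay approximation, as in \cite{AB}. Homogeneous generators of $\operatorname{Ext}^1_R(V,R)$ give an extension
$$0\to P\to N\to V\to0$$
with $P$ graded free and $\operatorname{Ext}^1_R(N,R)=0$. The higher $\operatorname{Ext}^i_R(N,R)$ vanish, because $N$ is torsion-free and $R$ is Gorenstein of dimension two. So $N$ is maximal Cohen--Macaulay, and it has a graded projective $S$-resolution $0\to F^1\to F^0\to N\to0$. The inclusion $F^1\to F^0$ and the map $t:F^0\to F^1$ give an injective odd map $\partial$ with $\partial^2=xyz$, as in \cite{Ei}.

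Put $q=(d-j)u+jv+l\deg x$ and $q'=q+\deg y$. Let $\ell_0$ be the horizontal line through $q'$. Take $l$ so large that $(F/yF)_{q'}=C_{\ell_0}$, and call this complex $C$. By Lemma \ref{module}, powers of $x$ identify the two maps between $V_j$ and $V_{j+1}$ with $y:V_q\to V_{q'}$ and $xz:V_{q'}\to V_q$. By \eqref{ranks}, the multiplicity of $j+\frac12$ is the dimension of $\ker(xz)/\im(y)$ at $V_{q'}$. The periodic complex given by $y$ and $xz$ is exact on $P$, so we may compute this on $N$ instead.

We have $N_{q'}/yN_q=C^0/\partial C^1$. For $f\in F^0$ and $f'\in F^1$, the equation $xzf=\partial f'$ is equivalent to $\partial f=yf'$. Therefore
\begin{equation}\label{hom}
\ker(xz|N_{q'})/yN_q\cong H^0(C,\partial).
\end{equation}
By the snake lemma, $\partial:C^1\to C^0$ has the same kernel and cokernel as $y:N_q\to N_{q'}$. Since $\dim N_q=\dim N_{q'}$, we get $\dim C^0=\dim C^1$. So $H^0(C)$ and $H^1(C)$ have the same positive dimension.

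Let $\Delta_0$ consist of $q$, $q'$, the effective multidegrees, and the degrees of the generators of $P$. Let $\Delta$ be the finite set of all $w+\deg\mu$, where $w,w',w''\in\Delta_0$ and $\mu$ divides $x_{w,w'}x_{w',w''}$ in $S$. Apply Lemma \ref{join} to the lines meeting $\Delta$. On the other lines, take any odd filtered maps that induce the same maps on the $U_p$, using zero where none was assigned. Since $F/xyF=F/yF\times_UF/xF$, we obtain an odd $\Bbbk[x,y]$-linear endomorphism of $F/xyF$ of degree zero. It lifts to such an endomorphism $\xi$ of $F$, because $F$ is projective over $\Bbbk[x,y]$.

Put $\partial_s=\partial+s\xi$. For $w\in\Delta$, the map $\partial_s^2$ on $F_w[[s]]$ is divisible by $xy$. So we may define
$$z_s=\frac{\partial_s^2}{xy}:F_w[[s]]\longrightarrow F_{w+\deg z}[[s]].$$
This map reduces to $z$ modulo $s$. It commutes with $x$, $y$ and $\partial_s$ wherever the compositions are defined.

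Since $\partial$ is injective, $\cN_w=F_w^0[[s]]/\partial_sF^1_w[[s]]$ is a free $\Bbbk[[s]]$-module with reduction $N_w$. The operators $x,y,z_s$ act on these modules, and $xyz_s=0$. Hence the $x_{w,w'}$ for $w,w'\in\Delta_0$ act with the same relations as in $R$. Lift the generators of $P$, and divide each $\cN_w$, $w\in\Delta_0$, by their images. We get free modules $\cE_w$ of rank $k$ with reductions $V_w$. For $w$ effective, the map $\cE_w\to\bigoplus_v\cE_{dv}$ is injective modulo $s$. So we have a family of linked systems.

The powers of $x$ used above remain bijective on $\cE$, and the proof of \eqref{hom} applies to $z_s$ and $\partial_s$. So the generic multiplicity of $j+\frac12$ is $\dim H^0(C((s)),\partial+s\xi)$. By Lemma \ref{join}(c), $\xi$ does not map $\ker\partial$ into $\im\partial$. Hence $\partial+s\xi$ has larger rank than $\partial$ on $C$. As $H^0$ and $H^1$ have equal dimensions, both dimensions drop.
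\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
In a nonempty open subset of $\GII$, choose $V$ with the least total number of nonintegral entries in its types. Suppose this number is positive, and take $\cE$ from Lemma \ref{deform}. By Lemma \ref{lower}, $\Emb(\cE)$ has dimension at least $\rho+k^2+1$ at the given realization of $V$. By Proposition \ref{chain}, its special fiber has dimension $\rho+k^2$. So this realization lies in the closure of the generic fiber.

By \eqref{real}, every neighborhood of $V$ then contains series in which one half-integer has smaller multiplicity. The multiplicities of the other half-integers cannot increase near $V$. This contradicts the choice of $V$.
\end{proof}

\section{Open subsets over disconnected strata}
We now construct the two counterexamples. Neither needs $X$ to be general. The first rests on the cubic identity behind Togliatti's surface.

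\begin{prop}\label{branch}
Suppose $Y_v$ is rational and $v$ has distinct neighbors $u_1,u_2,u_3$. For $r=2$ and $d\gg0$, there is a nonempty open subset of $\Gex$ on which the defect at $e=vu_1$ is positive.
\end{prop}

\begin{proof}
Choose linear forms $\ell_i$ on $Y_v$ vanishing at the three nodes, with $\ell_1+\ell_2+\ell_3=0$. Take $w$ of total degree $d-3$, with $w_v=0$ and all other entries large. Consider sections $s_0,s_1,s_2\in M$ of multidegrees
$$w+3u_2,\qquad w+3u_3,\qquad w+u_1+u_2+u_3 .$$
Their entries on $Y_v$ are necessarily scalar multiples of $f\ell_2^3$, $f\ell_3^3$ and $f\ell_1\ell_2\ell_3$, for a fixed form $f$. This form has order $c=w(e)$ at the node $e$.

By Riemann--Roch, we can choose the $s_i$ so that their entries on each component are independent. They then generate a free submodule of $M$, which is an exact series. Every nearby series contains sections with the same properties.

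For all these series, the identity $\ell_1^3+\ell_2^3+\ell_3^3=3\ell_1\ell_2\ell_3$ gives $a=(c,c+1,c+3)$. The entries on $Y_{u_1}$ vanish to order at least $d-c-1$, so $b_2\le c+1$. Thus $c+2\in[b_2,a_2]$ lies in neither $a$ nor $b$. It is counted by $\gamma_2(j)$ for every $j$.
\end{proof}

\begin{prop}\label{four}
Let $n\ge4$, and let $e=uv$ be any edge. For $r=6$ and $d\gg0$, there is a nonempty open subset of $\GII$ on which the defect at $e$ is positive.
\end{prop}

\begin{proof}
Write $t=y_1y_2y_3y_4$, where $y_1=x_u$, $y_2=x_v$, and $y_3,y_4$ are nonconstant monomials. Put $f=y_1y_3$ and $f'=y_2y_4$. Choose a multidegree $w$ with all entries large, and put $w'=w+\deg f$ and $j=w(e)$.

{\it Step 1: the module.} For $p,q\ge1$, let $\zeta=(y_1^p,y_2^q,y_3,y_4)$. This is a regular sequence in $S$. The cokernel of $\zeta\wedge:S^4\to\bigwedge^2S^4$ embeds in $\bigwedge^3S^4$ with torsion-free quotient. Reducing modulo $t$, we get an exact sequence
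\begin{equation}\label{kos}
0\to R\xrightarrow{\ \zeta\ }R^4\xrightarrow{\ \zeta\wedge\ }\textstyle\bigwedge^2R^4\to K\to0
\end{equation}
with $K$ torsion-free. Grade it so that the maps have degree zero and the first $R$ is generated in a multidegree $w^*$. All pieces of $K$ have dimension $6-4+1=3$. By \eqref{kos}, the periodic complex given by $f$ and $f'$ is exact on $K$. When the variables other than $y_1,y_2$ are set to $1$, the module $K$ becomes free, of type $w^*(e)+\{-p,q,q-p\}$.

Let $e_1$ and $e_2$ have multidegrees $w$ and $w'$. Define $E_1$ and $E_2$ as the cokernels of
\begin{align*}
R^4&\to\textstyle\bigwedge^2R^4\oplus Re_1,&\eta&\mapsto(\zeta\wedge\eta,\ \eta_3y_1e_1),&&(p,q,w^*)=(2,3,w'),\\
R^4&\to\textstyle\bigwedge^2R^4\oplus Re_2,&\eta&\mapsto(\zeta\wedge\eta,\ \eta_4y_2e_2),&&(p,q,w^*)=(5,3,w).
\end{align*}
Taking $\eta=\zeta$ gives $fe_1=0$ and $f'e_2=0$. By \eqref{kos}, the module $E=E_1\oplus E_2$ fits into an exact sequence
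\begin{equation}\label{ext}
0\to(R/f)e_1\oplus(R/f')e_2\to E\to K_1\oplus K_2\to0 .
\end{equation}
The left term has the Hilbert function of $R$, since $R/f'\cong fR$. So $E$ is torsion-free with all pieces of dimension $7$. As $w$ is large, Lemma \ref{module} makes $E$ a linked system. Its type at $e$ is
$$J=j+\{-5,-2,-1,\tfrac12,2,3,4\}.$$

{\it Step 2: a realization.} The type at each edge $e'$ is $w(e')$ plus a multiset independent of $w$. Since all entries of $w$ are large, Riemann--Roch lets us prescribe the relevant jets at all the nodes while keeping the maps injective. So $E$ has a realization $V\in\GII$ in which each $\sigma_i$ has order $\lceil j_i\rceil$, each $\tau_i$ has order $\lceil d-j_i\rceil$, and all leading coefficients are $1$. At $e$ we get
$$a=j+\{-5,-2,-1,1,2,3,4\},\qquad b=j+\{-5,-2,-1,0,2,3,4\}.$$
Here $[b_3,a_3]$ does not meet $a\cap b$, so the defect is positive. By \eqref{between} and semicontinuity, a nearby series of type $J$ has the same pair $(a,b)$. It remains to show that the type at $e$ is constant near $V$.

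{\it Step 3: the type is constant.} We repeatedly use the following fact. If a three-term complex of vector bundles is exact in the middle at a point, then both maps have constant rank near that point. Let $\m\subset R$ be generated by the variables, and let $V'$ denote a series near $V$.

The defining relations of $E$ have multidegrees $w^*-\deg\zeta_i$. None of these is $w$ or $w'$, because distinct nonzero monomials of $R$ have distinct degrees. So $\operatorname{Tor}_1^R(E,R/\m)$ vanishes in multidegrees $w$ and $w'$. Tensor $V'$ with the first three terms of a free resolution of $R/\m$. In these two multidegrees only effective pieces of $V'$ occur, as $w$ is large. It follows that $(\m V')_w$ and $(\m V')_{w'}$ form vector bundles near $V$.

By \eqref{ext}, $\ker(f'|E_{w'})=fE_w\oplus\Bbbk e_2$. Also $e_2\notin\m E$. So the complex
$$V'_w\xrightarrow{\ f\ }(\m V')_{w'}\xrightarrow{\ f'\ }V'_w$$
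is exact at $V'=V$. Hence $f$ has constant rank on $V'_w$, and $e_1$ extends to a local section of its kernel.

The $v$th entry of this section is zero, so its projection to the link lies in $\ker(x_u|V_j')$. At $V'=V$, this projection and $x_vV_{j+1}$ span that kernel. So the dimension of the kernel cannot drop near $V$, and $\rk(x_u|V'_j)$ is constant. The same argument, with $e_1$ and $e_2$ exchanged, shows that $\rk(x_v|V'_{j+1})$ is constant. The other ranks in \eqref{ranks} are constant because $J$ contains no other half-integer.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{fiber}, every fiber of $\GI$ over $G(X;\ba)$ has dimension $\sum_e\sum_i(a_i-b_i)-\delta(\ba)$. With (G1), this gives the formula, and hence $\dim\GI\le\rho$. Purity follows from Lemma \ref{lower}. A locally closed subset therefore contains a nonempty open set exactly when it has dimension $\rho$.
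\end{proof}

The same count identifies the components. For two components, the following is implicit in \cite[Proposition 4.3]{Liu}.

\begin{cor}\label{comps}
Let $X$ be general. The irreducible components of $\GI$ correspond bijectively to the following data: an integral type $J$ at each node, and an irreducible component of the EH stratum with pairs $(J^\uparrow,J^\downarrow)$.
\end{cor}

\begin{proof}
By Lemma \ref{stratum}, (G1) and \eqref{park}, the locus with given types over a nonempty $G(X;\ba)$ has dimension $\rho$ exactly when each $J$ is integral and $(a,b)=(J^\uparrow,J^\downarrow)$. In that case it maps onto the pure-dimensional stratum with irreducible fibers of constant dimension. So it has exactly one $\rho$-dimensional component over each component of the stratum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In (i), Theorem \ref{main1} and Corollary \ref{comps} give a nonempty open subset of $\GI$ over $G(X;\ba)$ consisting of series of integral type. Its preimage in $\Gex$ is open, and it is nonempty by Lemma \ref{extend}.

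Part (ii) follows from (i) and Corollary \ref{nece}, since exact series have integral type. Part (iii) follows in the same way from Proposition \ref{three}. Any nonempty open set contains a nonempty open set lying over a single stratum. So (iv) and (v) follow from Propositions \ref{branch} and \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Refined series are dense exactly when no crude stratum carries an open set. By Theorem \ref{main2}, it therefore suffices to treat $\GI$.

We claim that density fails if and only if some series has, at some node, an integral type $J$ with a repeated entry. Such series form an open set, and they are crude by \eqref{between}. Conversely, by Corollary \ref{comps}, a generically crude component has $J^\uparrow\ne J^\downarrow$ at some node. Then $J$ has a repeated entry. This proves the claim.

Let a node divide $X$ into curves of genera $g'$ and $g''$. Put
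$$m=g-d+r,\quad c=d-r-g',\quad\lambda_i=a_i-i-c,\quad\mu_i=b_i-i-c .$$
Then $g=\rho+km$. By (G2), nondecreasing integer sequences $\mu\le\lambda$ come from an EH series if and only if
\begin{equation}\label{exist}
\sum_i(\lambda_i)_+\le g'\qquad\mbox{and}\qquad\sum_i(m-\mu_i)_+\le g''.
\end{equation}
These inequalities imply $0\le b_0$ and $a_r\le d$.

Suppose a series has $j_i=j_{i+1}=j\in\Z$, and put $q=j-i-c$. By \eqref{between}, we have $\lambda_i,\lambda_{i+1}\ge q$ and $\mu_i,\mu_{i+1}\le q-1$. Hence $r\ge1$, and $\rho\ge2$ by (G1). Also $2q\le g'$ and $2(m-q+1)\le g''$ by \eqref{exist}. If $g'$ and $g''$ are odd, this gives $2m+2\le g-2$. But in case (b) we have $k=2$ or $m=0$, so $g=2m+2$. Thus refined series are dense in cases (a) and (b).

Now assume that neither (a) nor (b) holds. It suffices to satisfy \eqref{exist} at one node, where $\lambda$ has a repeated value and $\mu$ is obtained by lowering its first two occurrences $\lambda_i,\lambda_{i+1}$ by one. Indeed, Lemma \ref{stratum} then provides a link with $j_i=j_{i+1}=a_i=b_{i+1}$ and $j_l=a_l$ for all other $l$. Proposition \ref{fiber} provides links at the other nodes.

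If $m<0$, take $\lambda=0$. If $m\ge0$, choose a node and integers $0\le h'\le g'$ and $0\le h''\le g''$ with $h'+h''=km+2$. This is possible because $\rho\ge2$. If $k=2$ or $m=0$, we require $h'$ and $h''$ to be even. At a given node, this can be arranged unless $\rho=2$ and both $g'$ and $g''$ are odd. Since (b) fails, some node allows it.

Exchange the sides if necessary, so that $h'\le h''$. Then $h'\le km$. Let $\lambda$ be the nondecreasing sequence with sum $h'$ whose entries differ by at most one. Its entries lie in $[0,m]$. It has a repeated value, since either $k\ge3$, or $k=2$ and $h'$ is even. The two sums in \eqref{exist} are $h'$ and $km-h'+2=h''$, as required.
\end{proof}

We close with a case in which density depends on how the genus is divided.

\begin{ex}
Let $r=1$ and $d=g=4$, so that $\rho=2$. Let $X$ be general with two components. If their genera are $1$ and $3$, refined series are dense by Theorem \ref{main3}(b).

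Suppose instead that both have genus $2$. By \eqref{exist} and (G1), the strata with $b=(1,2)$ and $a=(2,3)$ or $a=(1,4)$ are both finite and nonempty. The first has defect $0$, and each of its points lies below a two-dimensional component of Osserman's space. The second has defect $1$, and its preimage has dimension one.
\end{ex}

\end{document}
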